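\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\EL}{\mathcal{EL}}
\newcommand{\ELI}{\mathcal{ELI}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\PTime}{\textup{\textsc{PTime}}}
\newcommand{\ExpTime}{\textup{\textsc{ExpTime}}}
\newcommand{\SigmaP}{\Sigma^{\mathrm{P}}_2}

\title{Horn DL Ontology Fitting Revisited:\\
Doing Without Simulation Quantifiers and Finite Model Reasoning}
\author{Claude}
\date{Autonomous unpublished manuscript}

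\begin{document}
\maketitle

\begin{abstract}
We revisit the question whether some description logic (DL) ontology
fits given positive and negative examples, each consisting of an ABox
and a Boolean query. Grosser and Lutz determined its complexity for
$\EL$ and $\ELI$, with and without the bottom concept. It is in
\PTime{} for atomic queries, while conjunctive queries and their unions
make it $\SigmaP$-complete in the case of $\EL$ and \ExpTime-complete
in the case of $\ELI$. Their proof passes through DLs with simulation
quantifiers and finite satisfiability in the two-way $\mu$-calculus. We
give a short, elementary proof of the entire classification. The only
external result behind our upper bounds is the compactness of
first-order logic. The proof also bounds the size of fitting
$\ELI$-ontologies.
\end{abstract}

\section{Introduction}

A fitting problem asks for a formal object that agrees with a set of
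labeled examples. Such problems have a long history for database
queries \cite{Zloof} and for description logic (DL) concepts
\cite{LH,FJLPW}. More recent work seeks to fit whole ontologies, using
as examples either interpretations \cite{HJLR} or pairs $(\Ac,q)$ of an
ABox and a query \cite{FGL}. In the second setting, which is the one
considered here, the ontology $\Oc$ must achieve
$\Ac\cup\Oc\models q$ for the positive examples and avoid it for the
negative ones.

Funk, Grosser, and Lutz \cite{FGL} treated $\mathcal{ALC}$ and
$\mathcal{ALCI}$. Grosser and Lutz \cite{GL} then turned to the Horn DLs
$\EL$ and $\ELI$. They considered atomic queries (AQs), conjunctive
queries (CQs), unions of CQs (UCQs), and a variant based on
consistency. Their main result is the following classification.

\begin{theorem}[\cite{GL}]\label{thm:main}
Deciding the existence of a fitting ontology has the following
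complexity. The lower bounds hold already for rooted CQs.
\begin{center}\upshape
\begin{tabular}{lll}\toprule
 & $\EL$, $\EL_\bot$ & $\ELI$, $\ELI_\bot$\\\midrule
consistency, AQs & in \PTime & in \PTime\\
CQs, UCQs & $\SigmaP$-complete & \ExpTime-complete\\\bottomrule
\end{tabular}
\end{center}
\end{theorem}

The difficult part is the upper bound for $\ELI$ and (U)CQs. The proof
in \cite{GL} first characterizes fitting in terms of finite
interpretations, using products, unravelings, and the finite
controllability of UCQ entailment \cite{GIM}. It restates this
characterization as finite entailment in $\ELI$ with simulation
quantifiers, removes the ABox by a second product construction, and
translates the result into the two-way $\mu$-calculus with simultaneous
fixed points. It then invokes Boja\'nczyk's theorem on two-way
alternating parity automata over finite graphs \cite{Boj02}. The $\EL$
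case relies on the theory of simulation quantifiers from \cite{LPW}. We
know of no other proof of Theorem~\ref{thm:main}.

In this article, we prove the theorem directly, in two steps. First,
compactness shows that if any ontology fits, then so does an ontology
$\Oc_R^k$, where $R$ is a small set of rules read off the positive
examples and $k$ is the depth to which their ABoxes are described.
Second, we decide whether some $k$ is large enough for the negative
examples. For $\EL$, a saturation does this. For $\ELI$, we use a type
elimination in which a type contains an ordered list of reasons why
rules do not apply. The countermodel that it builds is an infinite
forest, and there is no need to make it finite. As a by-product, we
obtain fitting $\ELI$-ontologies of double exponential size, a case in
which \cite{GL} gives no bound.

We use no result of \cite{GL}, but we keep several of its ideas: the
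shape of the ontologies $\Oc_R^k$, including their auxiliary role, the
outer loops of the algorithms, and the criteria in
Sections~\ref{sect:cons} and~\ref{sect:aq}. Our lower bounds are
streamlined variants of the reductions given there. The compactness
step is a form of the unraveling tolerance of Lutz and Wolter
\cite{LW}. Type elimination goes back to Pratt \cite{Pratt}. The idea
of bounding traces by controlling them in both directions is
Boja\'nczyk's \cite{Boj01,Boj02}, and we implement it with the
breakpoints of Miyano and Hayashi \cite{MH}. The orders in our types do
the job of Vardi's annotations \cite{Vardi}, and resemble the order
types used for constraint automata \cite{DQ}.

The upper bounds are proved in the main text and the lower bounds in the
appendix.

\section{Preliminaries}

\subsection{Description Logic}

Throughout, $\Lc\in\{\EL,\EL_\bot,\ELI,\ELI_\bot\}$. An
\emph{$\Lc$-role} is a role name $r$ or, for $\ELI$ and $\ELI_\bot$,
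also an inverse $r^-$. \emph{$\Lc$-concepts} are formed from $\top$,
concept names and, for $\EL_\bot$ and $\ELI_\bot$, from $\bot$, using
$C\sqcap D$ and $\exists r.C$ with $r$ an $\Lc$-role. An
\emph{$\Lc$-ontology} consists of finitely many inclusions
$C\sqsubseteq D$ between $\Lc$-concepts. We mostly omit the prefix
$\Lc$.

A \emph{structure} $\Sc$ has a domain $\Delta^\Sc$ and a set of atoms
$A(d)$ and $r(d,e)$ over it, where $A$ is a concept name \emph{or
$\bot$} and $r$ is a role name. We also write $r(d,e)$ as $r^-(e,d)$.
The extension $C^\Sc$ of a concept is defined as usual, treating $\bot$
like a concept name. An \emph{interpretation} is a structure with
nonempty domain and no $\bot$-atoms. An \emph{ABox} $\Ac$ is a finite
nonempty set of atoms without $\bot$ over individual names, viewed as a
structure whose domain is the set of individuals in it. An
interpretation $\Ic$ is a \emph{model} of $\Ac$ if $\Ac\subseteq\Ic$,
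and of $\Oc$ if $C^\Ic\subseteq D^\Ic$ for all $C\sqsubseteq D\in\Oc$.
If they have a common model, $\Ac$ is \emph{consistent} with $\Oc$.
Models of $\Oc$ are closed under disjoint union.

Every concept $C$ can be drawn as a finite tree-shaped structure
$\Tc_C$, and $d\in C^\Sc$ iff some homomorphism from $\Tc_C$ to $\Sc$
sends the root to $d$. We identify concepts that have the same tree. To
\emph{attach $C$ at $d$} means to add a fresh copy of $\Tc_C$ whose
root is identified with $d$.

\subsection{Simulations and Characteristic Concepts}

A \emph{simulation} from $\Sc$ to $\Sc'$ is a relation
$S\subseteq\Delta^\Sc\times\Delta^{\Sc'}$ such that for all
$(d,e)\in S$:
\begin{itemize}
\item $A(d)\in\Sc$ implies $A(e)\in\Sc'$;
\item if $r(d,d')\in\Sc$ with $r$ an $\Lc$-role, then $r(e,e')\in\Sc'$
  for some $e'$ with $(d',e')\in S$.
\end{itemize}
We call $e$ a \emph{partner} of $d$, and $S$ \emph{total} if every
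element of $\Sc$ has a partner. We write $(\Sc,d)\preceq(\Sc',e)$ if
some simulation, total or not, contains $(d,e)$. Homomorphisms are total
simulations, and unions of simulations are simulations. By induction on
concepts, every concept true at $d$ is true at all its partners.

The \emph{characteristic concepts} of an element $a$ of a finite
structure $\Ac$ are
\[
C_a^0=\top,\qquad
C_a^{k+1}=\bigsqcap_{A(a)\in\Ac}A\ \sqcap
 \bigsqcap_{r(a,b)\in\Ac,\ r\text{ an $\Lc$-role}}\exists r.C_b^k .
\]

\begin{lemma}\label{lem:char}
Let $\Ac$ be a finite structure and $a\in\Delta^\Ac$.
\begin{enumerate}
\item $a\in(C_a^k)^\Ac$, and $C_a^{k+1}$ implies $C_a^k$.
\item If $a\in D^\Ac$ and $k$ exceeds the role depth of $D$, then
  $C_a^k$ implies $D$.
\item If $\Sc$ is finite and $k\ge|\Delta^\Ac|\cdot|\Delta^\Sc|$, then
  $d\in(C_a^k)^\Sc$ iff $(\Ac,a)\preceq(\Sc,d)$. This condition can be
  tested in polynomial time.
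\end{enumerate}
\end{lemma}
\begin{proof}
Points~1 and~2 are immediate by induction on $k$ and on $D$, and
Point~1 gives `if' in Point~3. The relations
$\{(b,d)\mid d\in(C_b^j)^\Sc\}$ decrease with $j$, and each is
computable from its predecessor in polynomial time. For some
$j\le|\Delta^\Ac|\cdot|\Delta^\Sc|$, the $j$th relation equals the next
one and is thus a simulation.
\end{proof}

\subsection{Queries and the Chase}

A \emph{CQ} is an existentially closed conjunction of atoms $A(t)$ and
$r(t,t')$, with $A$ a concept name and $t,t'$ variables or individuals.
It is \emph{rooted} if each variable is connected to an individual
through its role atoms. A \emph{UCQ} is a disjunction of CQs, and an
\emph{AQ} is a single atom $A(a)$. A \emph{match} of a UCQ in $\Sc$ is a
homomorphism from one of its CQs to $\Sc$ that fixes the individuals. A
\emph{tree query} has the form $D(a)$ or $\exists x\,D(x)$ with $D$ an
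$\Lc$-concept. It has a match in $\Sc$ if $a\in D^\Sc$ or
$D^\Sc\neq\emptyset$, respectively. For any of these queries,
$\Sc\models q$ means that $q$ has a match in $\Sc$ \emph{or $\Sc$
contains a $\bot$-atom}. We write $\Ac\cup\Oc\models q$ if
$\Ic\models q$ for all common models $\Ic$ of $\Ac$ and $\Oc$. The
individuals of $q$ are always assumed to occur in $\Ac$.

The \emph{chase} $\Uc$ of $\Ac$ with $\Oc$ is the limit of the following
process. Start with $\Ac$. Repeatedly pick $C\sqsubseteq D\in\Oc$ and an
element $d$ that satisfies $C$, and attach $D$ at $d$, making sure that
every such pair is eventually picked. Thus $\Uc$ consists of $\Ac$ and a
tree below each individual. In these trees, a parent $d$ is joined to a
child $e$ by a single atom $r(d,e)$ with $r$ an $\Lc$-role.

\begin{lemma}\label{lem:chase}
Let $\Uc$ be the chase of $\Ac$ with $\Oc$.
\begin{enumerate}
\item Every simulation $S$ from $\Ac$ to a model $\Ic$ of $\Oc$ extends
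  to a simulation from $\Uc$ to $\Ic$, which is total if $S$ is, and a
  homomorphism if $S$ is. In particular, if $S$ is total, then $\Uc$ has
  no $\bot$-atom.
\item $\Ac\cup\Oc\models q$ iff $\Uc\models q$. If $\Uc$ has no
  $\bot$-atom, it is a model of $\Ac$ and $\Oc$.
\item If $a\in\Delta^\Ac\cap D^\Uc$, then
  $\Oc\models C_a^k\sqsubseteq D$ for all sufficiently large $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We extend $S$ along the chase. When $C\sqsubseteq D$ is applied at
$d$, each partner $e$ of $d$ lies in $C^\Ic\subseteq D^\Ic$. For each
such $e$, add to $S$ a homomorphism from the new copy of $\Tc_D$ to $\Ic$
that sends $d$ to $e$. These homomorphisms take care of all new atoms, so
$S$ remains a simulation. It also remains total, or a homomorphism, if it
was before.

2. The second statement holds by construction. By Point~1, $\Uc$ maps to
every model of $\Ac$ and $\Oc$ by a homomorphism that fixes
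$\Delta^\Ac$. The first statement follows from these two facts.

3. Regard all paths $p=a_0r_1a_1\cdots r_ma_m$ in $\Ac$ along
$\Lc$-roles, with $a_0=a$, as first-order constants that need not denote
distinct elements. For each such $p$, let $\Phi$ contain $A(p)$ if
$A(a_m)\in\Ac$, and $r(p,prb)$ if $prb$ is a path. In any first-order
model $\Ic$ of $\Oc\cup\Phi$, the pairs $(a_m,p^\Ic)$ form a simulation
from $\Ac$ to $\Ic$. So $\Oc\cup\Phi$ entails $D(a)$ by Point~1. By
compactness, this remains true when $\Phi$ is restricted to the paths up
to some length. That restriction is the tree of a concept $G$, and hence
$\Oc\models G\sqsubseteq D$. As $a\in G^\Ac$, the claim follows from
Lemma~\ref{lem:char}(2).
\end{proof}

\subsection{ABox Examples and the Fitting Problem}

The input of a fitting problem is a pair $E=(E^+,E^-)$ of finite sets of
\emph{examples} $(\Ac,q)$. An ontology $\Oc$ \emph{fits} $E$ if
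$\Ac\cup\Oc\models q$ holds for every example in $E^+$ and for no example
in $E^-$. The question is whether some $\Lc$-ontology fits $E$. Renaming
individuals within an example does not affect the answer, so we assume
that distinct examples share no individuals. We write $\Ac^+$ and
$\Ac^-$ for the unions of the ABoxes in $E^+$ and in $E^-$, and
$\|\cdot\|$ for the size of a syntactic object.

\section{Consistency-Based Fitting}\label{sect:cons}

In this variant, examples are ABoxes without queries. A fitting ontology
must be consistent with each positive example and with no negative one.
Without $\bot$, inconsistency cannot arise, and a fitting ontology exists
iff $E^-=\emptyset$. With $\bot$, the following criterion and
Lemma~\ref{lem:char}(3) place the problem in \PTime.

\begin{theorem}
Let $\Lc\in\{\EL_\bot,\ELI_\bot\}$. Some $\Lc$-ontology fits $E$ iff no
$\Bc\in E^-$ has a total simulation to $\Ac^+$.
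\end{theorem}
\begin{proof}
`\emph{only if}'. Let $\Oc$ fit $E$. A total simulation from $\Bc$ to
$\Ac^+$ is also one to a model of $\Oc$, namely to a disjoint union of
models for the positive examples. By Lemma~\ref{lem:chase}, $\Bc$ is then
consistent with $\Oc$, so $\Bc\notin E^-$.

`\emph{if}'. Every $\Bc\in E^-$ has an individual $b$ that no element of
$\Ac^+$ simulates. Take the inclusions $C_b^k\sqsubseteq\bot$ with $k$
large. By Lemma~\ref{lem:char}, they hold in $\Ac^+$ and are inconsistent
with every $\Bc\in E^-$.
\end{proof}

\section{Atomic Queries}\label{sect:aq}

For AQs, we saturate the negative examples with the positive ones. Start
with $\Cc=\Ac^-$. Call $(\Ac,Q(a))\in E^+$ \emph{active} if $\Lc$ lacks
$\bot$ or $\Ac$ has a total simulation to $\Cc$. Whenever it is active
and $(\Ac,a)\preceq(\Cc,b)$, add $Q(b)$ to $\Cc$. The final $\Cc$ is
reached in polynomial time, so the next criterion places fitting for AQs
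in \PTime.

\begin{theorem}
Some $\Lc$-ontology fits $E$ iff $Q(b)\notin\Cc$ for all
$(\Bc,Q(b))\in E^-$.
\end{theorem}
\begin{proof}
`\emph{only if}'. Let $\Oc$ fit $E$, and let $\Ic\models\Oc$ be a
disjoint union of countermodels for the negative examples (if there are
none, there is nothing to show). It suffices to show that
$\Cc\subseteq\Ic$ throughout the saturation. If $(\Ac,Q(a))$ is active,
then by Lemma~\ref{lem:chase} the chase of $\Ac$ with $\Oc$ has no
$\bot$-atom and thus contains $Q(a)$. By Point~1 of that lemma,
$(\Ac,a)\preceq(\Cc,b)$ then implies $Q(b)\in\Ic$.

`\emph{if}'. Let $k$ be large. For each active example $(\Ac,Q(a))$,
take $C_a^k\sqsubseteq Q$. Each other positive example has an individual
$a'$ that no element of $\Cc$ simulates, and we take
$C_{a'}^k\sqsubseteq\bot$. By Lemma~\ref{lem:char}, this ontology fits
$E^+$ and holds in $\Cc$, which is thus a countermodel for every negative
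example.
\end{proof}

\section{UCQs and CQs}\label{sect:ucq}

We first show that it is enough to consider ontologies of a special form.
For a set $W$ of tree queries, let $\Ac+W$ be obtained from $\Ac$ by
attaching $D$ at $a$ for each $D(a)\in W$, and adding a disjoint copy of
$\Tc_D$ for each $\exists x\,D(x)\in W$.

\begin{definition}
A \emph{witness} for an example $(\Ac,q)$ is a set $W$ of tree queries
such that $\Ac+W\models q$. We require that its trees use only concept and
role names from $q$, have at least one atom each, and have at most
$\|q\|$ atoms in total.

Fix a role name $u$ that does not occur in $E$. A \emph{candidate} is a
set $R$ of \emph{rules} $a\Rightarrow D$ obtained as follows. For every
$(\Ac,q)\in E^+$, choose a witness $W$ and include
\begin{itemize}
\item for each $D(a)\in W$, the rule $a\Rightarrow D$;
\item for each $\exists x\,D(x)\in W$, a rule $a\Rightarrow\exists u.D$
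  for some $a\in\Delta^\Ac$.
\end{itemize}
With characteristic concepts taken in $\Ac^+$, let
$\Oc_R^k=\{C_a^k\sqsubseteq D\mid a\Rightarrow D\in R\}$. For an ABox
$\Bc$ and a tree query $\alpha$, we write $\Bc,R\models_\infty\alpha$ if
$\Bc\cup\Oc_R^k\models\alpha$ for \emph{all} $k$.
\end{definition}

Witnesses and candidates are of polynomial size. By
Lemma~\ref{lem:char}(1), the ontologies $\Oc_R^k$ become weaker as $k$
grows.

\begin{theorem}\label{thm:char}
For every collection $E$ of examples with UCQs, the following are
equivalent:
\begin{enumerate}
\item some $\Lc$-ontology fits $E$;
\item $\Oc_R^k$ fits $E$ for some candidate $R$ and some $k$;
\item there is a candidate $R$ such that, for all $(\Bc,q)\in E^-$, every
  witness for $(\Bc,q)$ contains a query $\alpha$ with
  $\Bc,R\not\models_\infty\alpha$.
\end{enumerate}
\end{theorem}

The next example, adapted from \cite{GL}, shows why $\models_\infty$ is
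subtle in the presence of inverse roles.

\begin{example}\label{ex:path}
Let $\Lc=\ELI$, $\Bc=\{A(b)\}$, and
\[
\Ac^+=\{A(a_1),\ r(a_2,a_2),\ r(a_3,a_4),\ B(a_4)\},\qquad
R=\{a_1\Rightarrow\exists r.A,\ a_2\Rightarrow B,\ a_3\Rightarrow B\}.
\]
The first rule generates an infinite $r$-path from $b$. No element of
this path simulates $a_2$, since every backward walk ends at $b$. However,
the element $k$ steps away from $b$ satisfies $C_{a_2}^k$. So $\Oc_R^k$
derives $B$ there, and the third rule carries $B$ back to $b$. Hence
$\Bc,R\models_\infty B(b)$.
\end{example}

\subsection{Decomposing Conjunctive Queries}

The proof of Theorem~\ref{thm:char} uses the standard splitting of a match
into tree-shaped parts, cf.~\cite{Lutz08}.

\begin{lemma}\label{lem:witness}
If $\Ac\cup\Oc\models q$, then $(\Ac,q)$ has a witness all of whose
members have a match in the chase $\Uc$ of $\Ac$ with $\Oc$. Moreover,
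$\Ac\cup\Oc\models q$ iff $\Ac\cup\Oc$ entails all members of some witness
for $(\Ac,q)$.
\end{lemma}
\begin{proof}
Let $\Ac\cup\Oc\models q$. If $\Uc$ has a $\bot$-atom, then $\Lc$ has
$\bot$ and we take $W=\{\exists x\,\bot(x)\}$. Otherwise $q$ has a match in
$\Uc$. Let $H$ be the set of atoms in its image that are not in $\Ac$. Each
connected component of $H$ lies in the tree below a single individual. It
is thus the tree of an $\Lc$-concept $D$, rooted at its topmost element,
and only this root can be an individual. Put $D(a)$ into $W$ if the root is
an individual $a$, and $\exists x\,D(x)$ otherwise. Then $\Ac\cup H$ maps
homomorphically to $\Ac+W$, fixing $\Delta^\Ac$, so $W$ is a witness.

In the second statement, `only if' now follows from
Lemma~\ref{lem:chase}(2). For `if', note that $\Ac+W$ maps
homomorphically, fixing $\Delta^\Ac$, to every model of $\Ac$ that
satisfies all members of $W$.
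\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
`$1\Rightarrow2$'. Let $\Oc$ fit $E$. After renaming, $u$ does not occur in
$\Oc$. For each $(\Ac,q)\in E^+$, take $\Uc$ and $W$ as in the first part
of Lemma~\ref{lem:witness}. If $D(a)\in W$, then Lemma~\ref{lem:chase}(3)
gives $\Oc\models C_a^k\sqsubseteq D$ for large $k$. If
$\exists x\,D(x)\in W$, then $D$ holds in $\Uc$ somewhere in the tree below
an individual $a$. The same lemma then gives
$\Oc\models C_a^k\sqsubseteq\exists r_1.\cdots\exists r_m.D$ for some
$\Lc$-roles $r_1,\dots,r_m$ with $m\geq 0$ and large $k$, and we choose the
rule $a\Rightarrow\exists u.D$. This defines a candidate $R$. Fix a $k$
that is large enough for all its rules.

Every model of $\Oc$ becomes a model of $\Oc_R^k$ when $u$ is interpreted
as the total relation. As $u$ does not occur in $E$, countermodels for the
negative examples remain countermodels. Moreover, \emph{every} ontology of
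the form $\Oc_R^k$ fits $E^+$, by Lemmas~\ref{lem:char}(1)
and~\ref{lem:witness}. The implication `$2\Rightarrow1$' is trivial.

`$2\Leftrightarrow3$'. By the last observation and
Lemma~\ref{lem:witness}, $\Oc_R^k$ fits $E$ iff every witness for every
$(\Bc,q)\in E^-$ contains an $\alpha$ with
$\Bc\cup\Oc_R^k\not\models\alpha$. There are finitely many witnesses and
non-entailment persists as $k$ grows. So if each witness has a suitable
$k$, then one $k$ suits all of them.
\end{proof}

For the upper bounds, it only remains to decide $\models_\infty$.

\subsection{Algorithms and Complexity: $\EL$ and $\EL_\bot$}\label{sect:el}

Without inverse roles, one successor per subconcept is enough, as in the
usual canonical models for $\EL$ \cite{BBL05,LPW}.

\begin{lemma}\label{lem:el}
For $\Lc\in\{\EL,\EL_\bot\}$, it is in \PTime{} to decide whether
$\Bc,R\models_\infty\alpha$.
\end{lemma}
\begin{proof}
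To \emph{assert} a concept $D$ at an element $d$, we process its top-level
conjuncts. If a conjunct $A$ is a concept name or $\bot$, add $A(d)$. For a
conjunct $\exists r.C$, add an element $x_C$ unless it is present, add
$r(d,x_C)$, and assert $C$ at $x_C$.

Start with $\Sc=\Bc$. Whenever $a\Rightarrow D\in R$ and
$(\Ac^+,a)\preceq(\Sc,d)$, assert $D$ at $d$, until nothing changes. This
takes polynomial time, since $\Sc$ has at most $|\Delta^\Bc|+\|R\|$
elements. We claim that $\Bc,R\models_\infty\alpha$ iff
$\Sc\models\alpha$.

If $\Sc\not\models\alpha$, then $\Sc$ has no $\bot$-atom. By
Lemma~\ref{lem:char}(3), it is a model of $\Bc$ and $\Oc_R^k$ for
$k=|\Delta^{\Ac^+}|\cdot|\Delta^\Sc|$, and so
$\Bc,R\not\models_\infty\alpha$.

Conversely, let $\Ic$ be a model of $\Bc$ and of any $\Oc_R^k$. We show
that
\[
\{(b,b)\mid b\in\Delta^\Bc\}\cup
\{(x_C,e)\mid x_C\in\Delta^\Sc,\ e\in C^\Ic\}
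\]
is a total simulation from $\Sc$ to $\Ic$ throughout the construction.
Whenever $D$ is asserted at $d$, all partners of $d$ are in $D^\Ic$. For a
recursive call this holds by definition. For a rule $a\Rightarrow D$, it
holds because $d$, and thus its partners, satisfy $C_a^k$. So new atoms
$A(d)$ and $r(d,x_C)$ are matched at all partners of $d$, and $x_C$ has a
partner because $d$ has one. In the absence of inverse roles, $r(d,x_C)$
demands nothing of the partners of $x_C$. This proves the invariant, and
hence $\Sc\models\alpha$ implies $\Ic\models\alpha$.
\end{proof}

\begin{theorem}\label{thm:el}
For $\EL$ and $\EL_\bot$, ontology fitting is in $\SigmaP$ for UCQs and
$\SigmaP$-hard for rooted CQs.
\end{theorem}
\begin{proof}
We test Point~3 of Theorem~\ref{thm:char}. Being a witness is in NP, with a
match or a $\bot$-atom as certificate. Guess a candidate together with
certificates for its witnesses. Then universally choose a negative example
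and a certified witness for it, and apply Lemma~\ref{lem:el} to each of its
members. Hardness is shown in Appendix~\ref{app:el}.
\end{proof}

\subsection{Algorithms and Complexity: $\ELI$ and $\ELI_\bot$}\label{sect:eli}

Let $\Lc\in\{\ELI,\ELI_\bot\}$. Fix $\Bc$, $R$, and a tree query $\alpha$,
which is $G(b_0)$ or $\exists x\,G(x)$. Let $\Pc$ be the disjoint union of
$\Ac^+$ and $\Tc_G$, and let $g$ be the root of $\Tc_G$. We assume that
$\Delta^\Pc=\{1,\dots,n\}$. By Lemma~\ref{lem:char}, $G$ implies every
$C_g^k$ and is equivalent to it for large $k$. Let $\Gamma$ consist of the
concept names in $\Bc$ and $\Pc$ and all subconcepts of right-hand sides of
rules in $R$.

A type describes an element of a countermodel. It lists concepts that are
true there, and elements $a$ of $\Pc$ for which $C_a^k$ is false there.

\begin{definition}
A \emph{type} $t$ consists of
\begin{itemize}
\item a set $T_t\subseteq\Gamma\setminus\{\bot\}$ that contains $C$ and $D$
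  whenever it contains $C\sqcap D$;
\item a set $F_t\subseteq\Delta^\Pc$ with a strict linear order $<_t$;
\item for each $a\in F_t$, a \emph{reason}, which is an atom $A(a)\in\Pc$
  with $A\notin T_t$ or an atom $r(a,b)\in\Pc$ with $r$ a possibly inverse
  role.
\end{itemize}
We require that $a\in F_t$ or $D\in T_t$ for each rule $a\Rightarrow D\in R$,
and that $g\in F_t$ if $\alpha=\exists x\,G(x)$.
\end{definition}

A \emph{typing} of a structure $\Sc$ assigns a type $t_d$ to each element
$d$. We write $T_d$, $F_d$, $<_d$ for its components. The \emph{trace graph}
has the vertices $(d,a)$ with $a\in F_d$, said to be \emph{at} $d$, and the
edges
\begin{itemize}
\item[(E1)] $(d,a)\to(d,a')$ if $a'<_d a$;
\item[(E2)] $(d,a)\to(e,b)$ if the reason for $a$ in $t_d$ is $r(a,b)$ and
  $r(d,e)\in\Sc$.
\end{itemize}
The typing is \emph{coherent} if $b\in F_e$ in every instance of (E2) and
the trace graph is acyclic. A \emph{trace} is a directed path in this graph.
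Since $<_d$ is linear, coherent typings have the following property:
\begin{equation}
\text{if a trace with at least one edge leads from $(d,a)$ to $(d,a')$,
then $a'<_d a$.}\tag{$*$}
\end{equation}
A triple $(t,r,t')$ is a \emph{link} if giving the types $t$ and $t'$ to $d$
and $e$ is a coherent typing of the two-element structure $\{r(d,e)\}$.

Reasons refute the concepts $C_a^k$ for one common $k$ when the length of
traces is bounded. This can fail in two ways. On the path in
Example~\ref{ex:path}, always giving the reason $r(a_2,a_2)$ produces an
infinite trace away from $b$, while always giving $r^-(a_2,a_2)$ produces
arbitrarily long traces towards $b$. We therefore monitor both directions.

\begin{definition}
A \emph{task} is a triple $(t,U,V)$ with $t$ a type and $U,V\subseteq F_t$.
Its \emph{successor} along a link $(t,r,t')$ is the task $(t',U',V')$ where,
in the trace graph of the link,
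\begin{align*}
U'&=\{b\mid\text{a trace leads from $(d,a)$ to $(e,b)$ for some }a\in U\},\\
V'&=\{b\mid\text{a trace leads from $(e,b)$ to $(d,a)$ for some }a\in V\}.
\end{align*}
Let $Z$ be a set of types. The tasks $(t,\emptyset,\emptyset)$ with $t\in Z$
are \emph{$Z$-final}. We mark tasks in rounds $1,2,\dots$ as follows. An
unmarked task $(t,U,V)$ is marked if for every $\exists r.C\in T_t$, there is
a link $(t,r,t')$ with $C\in T_{t'}$ along which its successor is $Z$-final or
was marked in an earlier round. Tasks that eventually get marked are
\emph{$Z$-solvable}. The set $Z$ is \emph{stable} if $(t,F_t,F_t)$ is
$Z$-solvable for all $t\in Z$.
\end{definition}

Let $M$ be the number of tasks. It is single exponential in the size of
$\Bc$, $\Pc$, and $R$.

\begin{lemma}\label{lem:eli}
The following are equivalent:
\begin{enumerate}
\item $\Bc,R\not\models_\infty\alpha$;
\item for some stable set $Z$, there is a coherent typing of $\Bc$ by types
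  from $Z$ such that $A\in T_b$ for all $A(b)\in\Bc$, and $g\in F_{b_0}$ if
  $\alpha=G(b_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
`$1\Rightarrow2$'. Let $\Ic$ be a model of $\Bc$ and $\Oc_R^k$ with
$\Ic\not\models\alpha$. By increasing $k$, we may assume that $C_g^k$ is
equivalent to $G$. For $d\in\Delta^\Ic$, put
\[
T_d=\{C\in\Gamma\mid d\in C^\Ic\},\qquad F_d=\{a\mid d\notin(C_a^k)^\Ic\}.
\]
For $a\in F_d$, let $j\ge1$ be least with $d\notin(C_a^j)^\Ic$. As the reason
for $a$, take the atom of a conjunct of $C_a^j$ that fails at $d$. Define the
\emph{rank} $\rho(d,a)=n(j-1)+a\in\{1,\dots,nk\}$, and order $F_d$ by rank.
This yields a type $t_d$.

If the reason for $a$ is $r(a,b)$ and $r(d,e)\in\Ic$, then
$e\notin(C_b^{j-1})^\Ic$. Hence $b\in F_e$ and $\rho(e,b)<\rho(d,a)$. So all
edges decrease the rank. It follows that $(t_d,r,t_e)$ is a link whenever
$r(d,e)\in\Ic$, and that the typing of $\Bc$ is coherent. It clearly meets the
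other two conditions in Point~2.

It remains to show that $Z=\{t_d\mid d\in\Delta^\Ic\}$ is stable. We prove by
induction on $i$ that a task $(t_d,U,V)$ is $Z$-solvable if
\[
\rho(d,a)\le i\ \text{ for all }a\in U
\qquad\text{and}\qquad
\rho(d,a)>nk-i\ \text{ for all }a\in V.
\]
For each $\exists r.C\in T_d$, choose $e\in C^\Ic$ with $r(d,e)\in\Ic$ and use
the link $(t_d,r,t_e)$. If $i=0$, then $U=V=\emptyset$ and the successor is
$Z$-final. If $i>0$, then the successor satisfies the displayed condition for
$e$ and $i-1$, because edges decrease the rank. The case $i=nk$ shows that $Z$
is stable.

\medskip
`$2\Rightarrow1$'. We build an interpretation $\Ic$ by growing a tree below
each individual of $\Bc$. Each element carries a type and a $Z$-solvable task
for this type, and some elements are \emph{checkpoints}. Every individual $b$
is a checkpoint and carries $(t_b,F_b,F_b)$. For each element $d$ and each
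$\exists r.C\in T_d$, take the link $(t_d,r,t')$ that was used for
$\exists r.C$ in marking the task of $d$. Add a child $e$ of type $t'$ and the
atom $r(d,e)$. If the successor task is $Z$-final, then $e$ is a checkpoint and
carries $(t',F_{t'},F_{t'})$, which is $Z$-solvable by stability. Otherwise $e$
carries the successor task, which was marked earlier than that of $d$. As there
are at most $M$ rounds, any $M$ consecutive elements of a branch include a
checkpoint.

Let the concept names true at $d$ be those in $T_d$. Then $\Ic$ is a model of
$\Bc$, and $C\in T_d$ implies $d\in C^\Ic$ by induction on $C$.

\medskip\noindent
\textbf{Claim 1.} The typing of $\Ic$ is coherent.

\smallskip\noindent
A violation involves only finitely many elements, so it suffices to show that
adding one child below $d$ preserves coherence. The new trace graph is the union
of the old one and that of a link. Both come from coherent typings, and they
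share only the vertices at $d$. A cycle would have to visit such a vertex. Cut it
at all vertices at $d$. Each piece lies in one of the two graphs and thus descends
in $<_d$ by $(*)$. This is impossible for a cycle.

\medskip\noindent
\textbf{Claim 2.} Every trace in $\Ic$ has at most
$k:=n\cdot|\Delta^\Bc|\cdot(|\Gamma|+1)^{2M}$ vertices.

\smallskip\noindent
Let $d_0,\dots,d_m$ be the part of a branch from one checkpoint to the next. We
first show that no trace visits both $d_0$ and $d_m$. Let $U_0=V_0=F_{d_0}$, and
let $U_i,V_i$ be obtained by taking successors along the links down to $d_i$. Then
$U_m=V_m=\emptyset$.

Suppose that a trace leads from a vertex at $d_0$ to a vertex at $d_m$, and take a
shortest one. It never returns to an element that it has left, since by $(*)$ the
detour could be replaced by one edge (E1). So it passes through exactly
$d_0,\dots,d_m$, in this order. By induction on $i$, each of its vertices
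$(d_i,a)$ has $a\in U_i$. This contradicts $U_m=\emptyset$. In the same way, each
vertex $(d_i,a)$ of a shortest trace from $d_m$ to $d_0$ would have $a\in V_i$,
contradicting $V_m=\emptyset$.

Consequently, no trace visits $2M$ consecutive elements of a branch. The elements
visited by a trace form a connected set, which thus meets each of the
$|\Delta^\Bc|$ trees in a subtree of height less than $2M$, if at all. Each element
has at most $|\Gamma|$ children and at most $n$ vertices, and by Claim~1 no vertex
is repeated. This gives the bound.

\medskip\noindent
\textbf{Claim 3.} If $a\in F_d$ and all traces from $(d,a)$ have at most $j$
vertices, then $d\notin(C_a^j)^\Ic$.

\smallskip\noindent
We use induction on $j$, the case $j=0$ being vacuous. If the reason for $a$ is
$A(a)$, then the conjunct $A$ of $C_a^j$ fails at $d$. If it is $r(a,b)$, then there
is an edge $(d,a)\to(e,b)$ for every $r(d,e)\in\Ic$. By induction, no such $e$
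satisfies $C_b^{j-1}$, so the conjunct $\exists r.C_b^{j-1}$ fails at $d$.

\medskip
By Claims~2 and~3, $a\in F_d$ implies $d\notin(C_a^k)^\Ic$. So if
$a\Rightarrow D\in R$ and $d\in(C_a^k)^\Ic$, then $D\in T_d$ and hence
$d\in D^\Ic$. Thus $\Ic$ is a model of $\Oc_R^k$. Likewise, $g\in F_d$ implies
$d\notin G^\Ic$, and therefore $\Ic\not\models\alpha$.
\end{proof}

\begin{theorem}\label{thm:eli}
For $\ELI$ and $\ELI_\bot$, ontology fitting is in \ExpTime{} for UCQs and
\ExpTime-hard for rooted CQs.
\end{theorem}
\begin{proof}
Start with the set $Z$ of all types, and repeatedly delete from $Z$ a type $t$ for
which $(t,F_t,F_t)$ is not $Z$-solvable. Since solvability is monotone in $Z$, this
ends with the greatest stable set. Then try all typings of $\Bc$ by types from this
set. By Lemma~\ref{lem:eli}, this decides $\Bc,R\models_\infty\alpha$, and it takes
single exponential time. There are only single exponentially many candidates and
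witnesses, so Point~3 of Theorem~\ref{thm:char} can be tested in \ExpTime{} by
enumeration. Hardness is shown in Appendix~\ref{app:eli}.
\end{proof}

Sections~\ref{sect:cons} and~\ref{sect:aq} together with Theorems~\ref{thm:el}
and~\ref{thm:eli} establish Theorem~\ref{thm:main}.

The proofs also bound the size of fitting ontologies. In Theorem~\ref{thm:char}, one
can choose $k$ polynomial in $\|E\|$ for $\EL_{(\bot)}$, by the proof of
Lemma~\ref{lem:el}, and double exponential for $\ELI_{(\bot)}$, by Claim~2. As in
\cite{GL}, we may introduce an auxiliary concept name for each $C_a^j$ with $j\le k$,
defined in terms of the names for depth $j-1$. This turns $\Oc_R^k$ into a fitting
ontology of size polynomial in $k$ and $\|E\|$.

\section{Conclusion}

We have reproved the complexity classification of \cite{GL} by asking directly how
deeply the positive ABoxes need to be described. The intermediate results of
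\cite{GL} on finite interpretations and on entailment with simulation quantifiers are
of independent interest. Our proof bypasses them and does not reprove them.

For $\ELI$ and UCQs, fitting ontologies of double exponential size suffice when
auxiliary symbols are allowed. We do not know whether this is optimal. In particular,
we leave open the question from \cite{GL} whether polynomial size can always be
achieved.

\appendix

\section{Lower Bound for Section~\ref{sect:el}}\label{app:el}

The following problem is $\SigmaP$-complete \cite{Stock}: given a 3CNF formula
$\varphi$ and a subset $X$ of the variables occurring in it, is there an assignment
$c\colon X\to\{0,1\}$ that cannot be extended to a satisfying assignment of
$\varphi$? We reduce it to fitting. For readability, the examples share individuals.

Using $0$ and $1$ as individuals, let
$\Ac=\{N_0(0),N_1(1)\}\cup\{s(i,j)\mid i,j\in\{0,1\}\}$. For each $v\in X$, we take
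the positive example
\[
(\Ac,\ \exists x\ s(0,x)\wedge s(1,x)\wedge P_v(x)).
\]
There is one negative example $(\Bc,q)$. The ABox $\Bc$ extends $\Ac$ as follows.
For each clause $\gamma$ and each assignment $\sigma$ to its variables that
satisfies it, add $r_\gamma(0,e_{\gamma,\sigma})$ and, for all variables $v$ of
$\gamma$, $r_v(e_{\gamma,\sigma},\sigma(v))$. The CQ $q$ has the atoms
$r_\gamma(0,z_\gamma)$ and $r_v(z_\gamma,x_v)$ for all clauses $\gamma$ and
variables $v$ of $\gamma$, and the atoms $P_v(x_v)$ for $v\in X$. All queries are
rooted.

For $c\colon X\to\{0,1\}$, let $\Bc_c=\Bc\cup\{P_v(c(v))\mid v\in X\}$. A match of
$q$ in $\Bc_c$ picks satisfying assignments for the clauses that agree with each
other and with $c$. So $\Bc_c\models q$ iff $c$ extends to a satisfying assignment
of $\varphi$.

If $\Bc_c\not\models q$, then the $\EL$-ontology
$\{N_{c(v)}\sqsubseteq P_v\mid v\in X\}$ fits, with $\Bc_c$ as the countermodel.
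Conversely, let an $\EL_\bot$-ontology $\Oc$ fit, and let $\Ic$ be a model of $\Bc$
and $\Oc$ with $\Ic\not\models q$. By Lemma~\ref{lem:chase}, the chase $\Uc$ of
$\Ac$ with $\Oc$ maps homomorphically to $\Ic$, fixing $0$ and $1$. So $\Uc$ has no
$\bot$-atom and contains a match of each positive query. Only $0$ and $1$ are
adjacent to both individuals in $\Uc$. Hence for each $v\in X$ there is a
$c(v)\in\{0,1\}$ with $P_v(c(v))\in\Uc$. Then $\Bc_c\subseteq\Ic$, and thus
$\Bc_c\not\models q$.\qed

\section{Lower Bound for Section~\ref{sect:eli}}\label{app:eli}

It is \ExpTime-hard to decide whether $\Oc\models A\sqsubseteq B$, for an
$\ELI$-ontology $\Oc$ and concept names $A,B$ \cite{BBL08}. We reduce the complement
of this problem to fitting.

We first make sure that no side of an inclusion is $\top$. Drop all inclusions
$C\sqsubseteq\top$. Replace each $\top\sqsubseteq D$ by $A\sqsubseteq D$ and all
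$\exists r.\top\sqsubseteq D$, where $r$ ranges over the role names in $\Oc$ and
their inverses. The new ontology follows from the old one. Conversely, a model of
the new ontology that violates $A\sqsubseteq B$ becomes such a model of the old one
when we delete all elements that satisfy neither $A$ nor any of these concepts
$\exists r.\top$. So the answer is unchanged.

For each $C\sqsubseteq D\in\Oc$, take the positive example $(\Tc_C,D(a))$, where
$\Tc_C$ is viewed as an ABox with root $a$ and $D(a)$ is written as a rooted CQ. The
only negative example is $(\{A(b)\},B(b))$.

If $\Oc\not\models A\sqsubseteq B$, then $\Oc$ itself fits. Conversely, let an
$\ELI_\bot$-ontology $\Oc'$ fit, and let $\Ic$ be a model of $\Oc'$ with
$b\in A^\Ic\setminus B^\Ic$. Consider $C\sqsubseteq D\in\Oc$ and $d\in C^\Ic$. Some
homomorphism from $\Tc_C$ to $\Ic$ sends $a$ to $d$. By Lemma~\ref{lem:chase}, it
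extends to the chase of $\Tc_C$ with $\Oc'$. This chase therefore has no $\bot$-atom
and satisfies $D$ at $a$, which gives $d\in D^\Ic$. Thus $\Ic$ is a model of $\Oc$,
and $\Oc\not\models A\sqsubseteq B$.\qed

\end{document}
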